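\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\SW}{\texttt{Sweep}}

\begin{document}

\title{The Limit of Collaborative Filtering under Arbitrary Sampling Rates, and a Filter That Attains It under Power Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How well can a collaborative filter do when some users rate far more than others, and some items are far more popular than others? We answer this question for the block constant rating model with $r$ hidden user types and $r$ hidden item types. Every entry may have its own sampling probability, provided that these probabilities vanish outside a negligible set of hubs. As $r\to\infty$, the information in the data equals the value of a minimum cut, and the cut selects a \emph{core} of users and items. Outside the core, the bit error rate (BER) of every predictor tends to $1/2$. Inside the core, a BER tending to $0$ is achievable when $r$ is at most of the order of the square root of the matrix dimension $n$. The boundary is sharp, including the constant. We then turn to power-law sampling. If the user and item exponents sum to more than one, and $r$ is a power of $n$ below an explicit bound, we find the exact optimal BER both for predicting a rating and for recommending one item. A one-pass neighborhood method attains both values from $O(\log n)$ ratings per user. Under uniform sampling, the known polynomial time guarantees need at least $\min\{r,\sqrt n\}$ ratings per user.
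\end{abstract}

\section{Introduction}
A recommendation system sees a small part of a user-item rating matrix and has to infer something useful about the rest. A basic model for this task, due to Aditya, Dabeer and Dey \cite{ADD}, groups the users and the items into unknown clusters and makes the true rating depend only on the pair of clusters. The theory of this model assumes that all entries are observed at comparable rates. Real data is very different: a few items collect a large share of the ratings, and a few users supply a large share of them. This paper gives the limits of the model under general sampling rates. It also shows that the skew of the data can make these limits attainable by a fast algorithm.

\subsection{Prior Work and Our Goals}
Consider an $n\times n$ matrix with $r$ clusters on each side, sampled uniformly. Barman and Dabeer \cite{BD} proposed to judge a filter by the BER of a single recommendation. They showed that their neighborhood method \texttt{PAF} breaks down when the number of ratings per user is polynomially smaller than $\sqrt n$. They left power-law sampling as an open direction. Xu et al.\ \cite{Xu} studied exact cluster recovery in the same model, and all their polynomial time guarantees need at least $\min\{r,\sqrt n\}$ ratings per user. Minimax estimation rates, up to constants, appear in \cite{Gao}. They show that far fewer ratings suffice if computation is unlimited. Low-degree lower bounds for closely related models \cite{EGV,Even} suggest that this gap is inherent under uniform sampling.

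Less is known for non-uniform sampling. Meka, Jain and Dhillon \cite{MJD} complete noiseless low-rank matrices from power-law samples by a cascade that spreads from the high degree vertices. Exact low-rank completion needs at least as many ratings per user as the rank, which is of order $r$ here. Recovery of labels from pairwise measurements on general graphs is treated in \cite{ABBS,CSG}. Those works concern exact recovery of all labels from measurements of their differences.

We have two goals. The first is to say exactly which ratings can be predicted for a given matrix of sampling probabilities. The second is to decide whether the optimum can be reached efficiently under power laws.

Several ideas below have antecedents. Our core is a level set of Hajek's balanced load \cite{Hajek}. Such sets describe what is recoverable in graph matching (Du \cite{Du}) and for planted subgraphs (Lee et al.\ \cite{LPRZ}). These are the closest results in form to Theorem \ref{thm:1}. Their proofs count combinatorial configurations, whereas ours uses entropy. We use the pinning method of \cite{Mon,RT} and an area-theorem argument in the style of \cite{MMU}. Our algorithm is a cascade, as in \cite{MJD} and in bootstrap percolation on power-law graphs \cite{AF}. That heavy-tailed degrees can take a simple decoder to capacity is familiar from erasure codes \cite{Luby}.

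\subsection{Organization and Summary of Results}
Section \ref{sec:algo} describes the algorithm, which we call \SW. Section \ref{sec:analysis} gives the model and the main results.

{\bf Summary of the data model:} Every user and every item has a hidden type, uniform over $r$ values. A random $r\times r$ table of signs gives the true ratings. The rating of a pair $e$ is observed with probability $\pi_e$, through a binary symmetric channel (BSC) with error probability $p$ and capacity $C$. The \emph{core} is the set $A$ of users and items that maximizes
\[
C\cdot(\text{expected number of ratings inside }A)-|A|\log r .
\]
Our results are as follows.
\begin{itemize}
\item For general $(\pi_e)$, the optimal BER tends to $1/2$ outside the core. It tends to $0$ inside the core if the table is not too large. We also find the mutual information (Theorem \ref{thm:1}).
\item Suppose that the users and items can be ordered so that each receives slightly more than $\log r$ nats from its predecessors. Starting from a small, fully observed block, \SW\ then finds their types (Theorem \ref{thm:2}).
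\item Suppose that the activity of the $u$th user decays as $u^{-s}$ and the popularity of the $j$th item decays as $j^{-t}$. If $s+t>1$ and $r=n^{\rho}$ with $\rho<(s+t-1)/(s+t)$, then \SW\ is asymptotically optimal among all filters, efficient or not. Its BER is given by an explicit formula (Theorem \ref{thm:3}).
\end{itemize}
The theorems are proved in Sections \ref{sec:p1}--\ref{sec:p3}, and Section \ref{sec:con} concludes. The lemmas are proved in the Appendix.

\section{The \SW\ Algorithm}
\label{sec:algo}
The data is a matrix $Y$ with entries $+1$ (like), $-1$ (dislike) and $0$ (not rated). We refer to users and items together as \emph{vertices}. The algorithm is given $\theta=1-2p$, a \emph{seed} of $M$ users and $M$ items, and an ordered list of further vertices. We write $w\prec v$ if $w$ is in the seed or precedes $v$ in the list. Throughout the paper, formulas written for a user apply to an item after transposition.

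\begin{center}
\fbox{\parbox{6in}{
\SW:
\begin{enumerate}
\item ({\bf Cluster the seed}) Join two seed users $u,u'$ if $\sum_jY_{uj}Y_{u'j}>\theta^2M/2$, where $j$ runs over the seed items. Use the connected components as the estimated types $\hat Z_u$. Do the same for the seed items. Estimate the rating $\hat\chi(a,b)$ of each pair of types by majority.
\item ({\bf Pass once through the list}) Give each listed vertex $v$, in order, the type $\hat Z_v=a$ that maximizes $\sum_{w\prec v}Y_{vw}\,\hat\chi(a,\hat Z_w)$.
\item ({\bf Recommend}) If user $u$ has a type, recommend an unrated seed item $j$ with $\hat\chi(\hat Z_u,\hat Z_j)=1$. Otherwise, find the earliest typed item that $u$ liked, and recommend an unrated seed item of the same type. If this is impossible, recommend arbitrarily.
\end{enumerate}}}
\end{center}
To predict the rating of a pair $(u,j)$, the algorithm outputs $\hat\chi(\hat Z_u,\hat Z_j)$ if both types are assigned, and tosses a coin otherwise.

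Step 1 is a nearest neighbor rule of the kind used in \cite{BD}, applied only to the seed. It costs $O(M^3)$ operations. Step 2 costs $O(r)$ operations per vertex and per rating.

\section{Analysis of Optimal Filters and of \SW}
\label{sec:analysis}
{\bf Notation:} Logarithms are natural, and $h=\log r$. The set of all vertices is $V$, and $N=|V|$. A \emph{pair} $e=(u,j)$ consists of a user and an item, and $e\subset A$ means that both lie in $A$. Sums over $w$ of quantities indexed by $vw$ run over the side opposite to $v$. We write $H$, $I$ and $D(\cdot\|\cdot)$ for entropy, mutual information and relative entropy. We put
\[
\psi(x)=\tfrac12\big[(1+x)\log(1+x)+(1-x)\log(1-x)\big]=\sum_{i\ge1}\frac{x^{2i}}{2i(2i-1)} .
\]
The capacity of the BSC is $C=\psi(\theta)$, and the series shows that
\begin{equation}
\label{eq:psi}
\psi(\theta x)\le Cx^2\qquad(|x|\le1).
\end{equation}

\subsection{The Data Model}
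The types $Z=(Z_v)_{v\in V}$ are i.i.d.\ uniform on $\{1,\dots,r\}$. The table $\chi\in\{\pm1\}^{r\times r}$ has i.i.d.\ uniform entries and is independent of $Z$. The true rating of $e=(u,j)$ is $X_e=\chi(Z_u,Z_j)$. Independently over the pairs, $Y_e=0$ with probability $1-\pi_e$. Otherwise $Y_e$ is the output of a BSC with input $X_e$ and error probability $p\in[0,1/2)$.

This is the model of \cite{ADD,BD} with two changes: the sampling probabilities are arbitrary, and the cluster sizes are multinomial instead of fixed. A filter knows $r$, $p$ and $(\pi_e)$, but not $Z$ or $\chi$.

{\bf Performance:} The BER for predicting a rating drawn from the sampling distribution is
\[
P_{\rm pred}=\frac{\sum_e\pi_e\Pr[\hat X_e\ne X_e]}{\sum_e\pi_e}.
\]
If a filter recommends an unrated item $\hat\jmath$ to user $u$, then $P_{\rm rec}(u)=\Pr[X_{u\hat\jmath}=-1]$. This is the metric of \cite{BD}. Its average over the users is $P_{\rm rec}$. A star denotes the optimum over all filters.

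{\bf The core:} Put
\[
c_e=C\pi_e,\qquad c(A)=\sum_{e\subset A}c_e,\qquad T=c(V)+Nh .
\]
For $\lambda>0$, let $K_\lambda$ be any set that maximizes $\lambda c(A)-h|A|$ over $A\subseteq V$. It can be found by one minimum cut computation \cite{Gold}. The core is $K_1$, and $K_{1-\eta}$ and $K_{1+\eta}$ are its inner and outer approximations.

\begin{definition}[Diffuse sampling]
The sampling is \emph{$\omega$-diffuse} if there is a set $\Gamma$ of at most $\omega N$ vertices such that $c_e\le\omega$ for all $e\not\subset\Gamma$. A sequence of models is \emph{diffuse} if this holds with $\omega\to0$.
\end{definition}

This covers every pattern of erasure probabilities that tend to one uniformly. It also covers every deterministic set of observed entries if $p\to1/2$. No expansion, regularity or minimum degree is assumed.

The \emph{coherence} $\kappa$ of $\chi$ is $1/r$ times the largest absolute inner product between two distinct rows or two distinct columns. By Hoeffding's inequality, with probability $1-O(r^{-2})$,
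\begin{equation}
\label{eq:kappa}
\kappa\text{ and all absolute row and column averages of $\chi$ are at most }3\sqrt{h/r}.
\end{equation}

\subsection{Main Results and Discussion}

\subsubsection{Arbitrary Sampling Rates}

\begin{theorem}[{\bf The core decides what can be learned}]
\label{thm:1}
Suppose that $r\to\infty$ and the sampling is diffuse. The parameter $p$ may vary along the sequence. Fix $\eta\in(0,1)$.

a) {\bf Information:}
\[
I(Z;Y\mid\chi)=\min_{A\subseteq V}\big\{h|A|+c(V)-c(A)\big\}+o(T).
\]

b) {\bf Converse:} Every estimator, even one that knows $\chi$, satisfies
\[
\sum_{e\not\subset K_{1+\eta}}c_e\Big|\Pr[\hat X_e\neq X_e]-\frac12\Big|=o(T),
\qquad
\sum_{v\notin K_{1+\eta}}\Pr[\hat Z_v=Z_v]=o(T/h).
\]

c) {\bf Achievability:} If $r^2=o(T)$, there is a predictor, which uses neither $\chi$ nor $Y_e$ to predict $X_e$, such that
\[
\sum_{e\subset K_{1-\eta}}c_e\Pr[\hat X_e\ne X_e]=o(T).
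\]
\end{theorem}

The condition $r^2=o(T)$ always holds if $r=O(\sqrt N)$. In the notation of \cite{BD}, this is the range of cluster sizes $k=\Omega(\sqrt n)$.

\begin{corollary}
\label{cor:1}
Assume the hypotheses of Theorem \ref{thm:1}(c).

a) If $c(V)=\Omega(Nh)$, then
\[
\frac12\Big(1-\frac{c(K_{1+\eta})}{c(V)}\Big)-o(1)\le P^*_{\rm pred}\le\frac12\Big(1-\frac{c(K_{1-\eta})}{c(V)}\Big)+o(1).
\]

b) If $p$ is fixed and $c(V)=O(Nh)$, there is a filter for which the sum of $P_{\rm rec}(u)$ over the users in $K_{1-\eta}$ is $o(N)$.
\end{corollary}

The upper bound in part (a) of the theorem is easy. Describing the types in $A$ takes $h|A|$ nats, and each remaining pair carries at most $c_e$ nats. The substance is that nothing else limits the information. The reason is that partial knowledge of a type is useless for prediction. If the posterior of $Z_u$ is spread over many types, their rows in $\chi$ cancel. The ratings of such a vertex therefore look like noise, and each of them carries its full share of information.

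\begin{remark}
We prove (a) and (b) for every fixed table of small coherence, with an explicit error term. In that generality, diffuseness cannot be dropped. Take $r=2^\ell$, $p=0$, the Hadamard table $\chi(a,b)=(-1)^{a\cdot b}$, and disjoint fully observed $3\ell\times3\ell$ blocks. The formula gives $6\ell^2$ bits per block. But each block is a matrix of rank at most $\ell$ over $\mathbb F_2$, and there are only $O(2^{5\ell^2})$ such matrices.
\end{remark}

\subsubsection{Performance of \SW}

\begin{theorem}[{\bf One pass at capacity}]
\label{thm:2}
Fix $p$ and $\eta,\rho>0$. Let $r=N^{\rho+o(1)}$ and $M=\lceil r\log^2N\rceil$, and suppose that $\pi_e=1$ for all pairs in the seed. For a listed vertex $v$, put $d_v=\sum_{w\prec v}\pi_{vw}$. Suppose that every listed $v$ satisfies
\begin{equation}
\label{eq:order}
Cd_v\ge(1+\eta)h\qquad\text{and}\qquad\max_{w\prec v}\pi_{vw}\le d_v/\log^2N .
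\end{equation}
Then, up to renaming the types, Step 1 recovers $\chi$ and all seed types with probability $1-N^{-\Omega(1)}$. Moreover, $\Pr[\hat Z_v\ne Z_v]\le N^{-\Omega(1)}$ uniformly over the listed vertices.
\end{theorem}

\begin{remark}
The two theorems identify an optimal non-adaptive design. Take $n$ users, $n$ items, $\rho<1/2$ and $L=\lceil\log^3n\rceil$. Let the first $M$ indices form the seed, which costs $o(n)$ ratings. Sample the other pairs with $|u-j|\le L$ at rate $(1+\eta)h/(CL)$, and list the vertices by index. By Theorem \ref{thm:2}, \SW\ finds almost all types from $(2+2\eta+o(1))h/C$ ratings per user. No diffuse design can do this with $(2-\eta)h/C$ ratings per user. This follows from Theorem \ref{thm:1}(b), because $h|K_\lambda|\le\lambda c(V)$. The design is an instance of spatial coupling \cite{KRU}.
\end{remark}

\subsubsection{Power-Law Sampling}
Take $n$ users and $n$ items. Fix $p$, $\gamma>0$ and $s,t\in[0,1)$, and let
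\begin{equation}
\label{eq:power}
\pi_{uj}=\min\Big\{1,\ \frac{\gamma h}{Cn}\,(1-s)(1-t)\Big(\frac nu\Big)^{s}\Big(\frac nj\Big)^{t}\Big\}.
\end{equation}
The average number of ratings per user is $(\gamma+o(1))h/C$. Define
\[
G(x,y)=\gamma x^{1-s}y^{1-t}-x-y,\qquad(x,y)\in[0,1]^2 .
\]
If $s+t>1$, then $G$ is strictly concave for $x,y>0$ and is positive somewhere. It therefore has a unique maximizer $(x_*,y_*)$, and both coordinates are positive. In this case we give user $u$ the \emph{time} $\tau(u)=u/(nx_*)$, and item $j$ the time $\tau(j)=j/(ny_*)$. We run \SW\ with the first $M$ users and the first $M$ items as the seed, where $M$ is as in Theorem \ref{thm:2}. The list consists of the other vertices with time at most $1$, in increasing order of time.

\begin{theorem}[{\bf Exact BER under power laws}]
\label{thm:3}
Consider the sampling \eqref{eq:power}.

a) Suppose that $r\to\infty$, $r^2=o(nh)$, and $G$ has a unique maximizer $(x_*,y_*)$. Then
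\[
P^*_{\rm pred}\to\tfrac12\big(1-x_*^{1-s}y_*^{1-t}\big).
\]

b) Suppose that $s+t>1$ and $r=n^{\rho+o(1)}$ with $0<\rho<\frac{s+t-1}{s+t}$. Then
\[
P^*_{\rm rec}\to p\,(1-x_*),
\]
and \SW\ attains both this limit and the limit in (a).
\end{theorem}

The proof shows that the users fall into two classes. The most active fraction $x_*$ have their types identified, and they get a recommendation with BER tending to $0$. The types of the others cannot be identified. The best that any filter can do for them is to offer an item similar to one that they liked, and this has BER $p$.

{\bf An example:} For $s=t>1/2$ we have $x_*=y_*=\min\{1,(\gamma(1-s))^{1/(2s-1)}\}$. With $s=t=3/4$, $\rho<1/3$ and $\gamma\le4$, the limits are
\[
P^*_{\rm pred}\to\tfrac12(1-\gamma/4),\qquad P^*_{\rm rec}\to p\,(1-\gamma^2/16).
\]
The BER thus falls continuously as data is added. For $s=t<1/2$, in contrast, the limit of $P^*_{\rm pred}$ jumps from $1/2$ to $0$ at $\gamma=2$.

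\begin{remark}
If $s+t<1$, no list of linear length satisfies \eqref{eq:order} with a seed of size $o(n)$. Indeed, the seed together with the first $\xi n$ listed vertices would form a set $A$ with $c(A)\ge\xi nh$. But $c(A)\le(\gamma\xi^{2-s-t}+o(1))nh$, which is a contradiction for small $\xi$. We do not prove that other efficient algorithms fail in this range.
\end{remark}

\section{Proof of Theorem \ref{thm:1}}
\label{sec:p1}
Until Section \ref{sec:ach}, we fix the table $\chi$ and assume that $h\ge2$. Let $\omega\le1$ be such that the sampling is $\omega$-diffuse and $\omega\ge\max\{\kappa,\log(2h)/h\}$. Put
\[
\varepsilon=\omega^{1/4},\qquad\delta=\omega^{1/2},\qquad g(A)=c(A)-h|A|,\qquad g^*=\max_Ag(A).
\]
By \eqref{eq:kappa}, we may take $\omega\to0$ outside an event of vanishing probability. That event contributes a negligible amount to each estimate in the theorem.

Let $\nu=\prod_e\nu_e$ be the law of pure noise, so that $\nu_e(0)=1-\pi_e$ and $\nu_e(\pm1)=\pi_e/2$. For $|x|\le1$, put $\nu_e^x(y)=\nu_e(y)(1+\theta xy)$. Given $Z$, the $Y_e$ are independent with laws $\nu_e^{X_e}$, and $D(\nu_e^{\pm1}\|\nu_e)=c_e$. Hence
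\[
F:=D(P_Y\|\nu)=c(V)-I(Z;Y).
\]
For every $A$, conditional independence gives
\[
I(Z;Y)\le H(Z_A)+\sum_eI(Z;Y_e\mid Z_A)\le h|A|+c(V)-c(A).
\]
Thus $F\ge g^*$. The main task is to prove the reverse inequality, up to a small error.

\subsection{Side Information That Is Cheap and Stable}
Consider random sets $S\subseteq V$ with an arbitrary conditional law given $(Z,Y)$, and write $U_S=(S,Z_S)$. Choose $S$ to maximize
\begin{equation}
\label{eq:S}
\varepsilon h\,\E|S|-H(U_S\mid Y).
\end{equation}
A maximizer exists, since this is a continuous function on a compact set of conditional laws. Comparison with the empty set gives $H(U_S\mid Y)\le\varepsilon Nh$. Also
\[
H(U_S)\ge Nh-H(Z\mid U_S)\ge h\,\E|S|.
\]
Therefore
\begin{equation}
\label{eq:IU}
I(U_S;Y)\ge h\,\E|S|-\varepsilon Nh .
\end{equation}

Next, choose a deterministic set $R\supseteq\Gamma$ to minimize
\[
\sum_vH(Z_v\mid Y,U_S,Z_R)+h|R|/\delta ,
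\]
and put $W=(Y,U_S,Z_R)$. Comparing $R$ with $\Gamma$ and with $R\cup\{w\}$, we get
\begin{equation}
\label{eq:pin}
|R|\le2\delta N,\qquad\sum_vI(Z_v;Z_w\mid W)\le h/\delta\quad\text{for every }w\in V .
\end{equation}
Let $\mu_v$ be the conditional law of $Z_v$ given $W$. Define
\[
S^+=\{v:\mu_v(Z_v)\ge1/h\},\qquad\bar X_e=\E[X_e\mid W].
\]
Thus $S^+$ consists of the vertices whose true type has substantial posterior mass. It contains $S\cup R$.

\begin{lemma}[Little more is decoded]
\label{lem:stable}
$\E|S^+\setminus S|\le3\varepsilon N$.
\end{lemma}

\begin{lemma}[Prediction needs both types]
\label{lem:blind}
$\displaystyle\sum_ec_e\big|\E[X_e\bar X_e\one_{\{e\not\subset S^+\}}]\big|\le5\varepsilon T$.
\end{lemma}

\begin{lemma}[Unpredictable ratings look like noise]
\label{lem:seq}
\[
\E\log\frac{P(Y\mid U_S)}{\nu(Y)}\le(1+\delta)\sum_ec_e\,\E\bar X_e^2+(1+1/\delta)N\log2 .
\]
\end{lemma}
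The proofs are in Appendices \ref{app:stable}--\ref{app:seq}.

\subsection{The Mutual Information}
The left side in Lemma \ref{lem:seq} equals $F+I(U_S;Y)$. Since $\E\bar X_e^2=\E X_e\bar X_e$, Lemma \ref{lem:blind} gives $\sum_ec_e\E\bar X_e^2\le\E c(S^+)+5\varepsilon T$. Since $1/h\le\omega$, we have $(1+1/\delta)N\log2\le2\varepsilon Nh$. Combining these facts with \eqref{eq:IU} and Lemma \ref{lem:stable}, we obtain
\[
F\le\E c(S^+)+5\varepsilon T+\delta c(V)+2\varepsilon Nh-h\,\E|S^+|+4\varepsilon Nh .
\]
Hence
\begin{equation}
\label{eq:main}
g^*\le F\le\E g(S^+)+11\varepsilon T\le g^*+11\varepsilon T .
\end{equation}
This proves (a), with error at most $11\omega^{1/4}T$ for the fixed table.

\subsection{The Converse}
Let $K=K_{1+\eta}$ and $\Delta=c(S^+)-c(S^+\cap K)$. Every pair counted in $\Delta$ lies in $S^+\cup K$ but not in $K$. The optimality of $K$ therefore gives
\[
(1+\eta)\Delta\le(1+\eta)\big(c(S^+\cup K)-c(K)\big)\le h|S^+\setminus K| .
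\]
It follows that
\[
g^*-g(S^+)\ge g(S^+\cap K)-g(S^+)=h|S^+\setminus K|-\Delta\ge\frac{\eta}{1+\eta}\,h|S^+\setminus K|\ge\eta\Delta .
\]
By \eqref{eq:main}, both $\E\Delta$ and $h\,\E|S^+\setminus K|$ are $o(T)$. Lemma \ref{lem:blind} now yields
\[
\sum_{e\not\subset K}c_e\,\E\bar X_e^2\le\E\Delta+5\varepsilon T=o(T).
\]
Any predictor has $|1-2\Pr[\hat X_e\ne X_e]|=|\E\hat X_e\bar X_e|\le\E|\bar X_e|$. The Cauchy--Schwarz inequality gives the first claim in (b). The second follows from $\Pr[\hat Z_v=Z_v]\le\Pr[v\in S^+]+1/h$.

\subsection{Achievability}
\label{sec:ach}
Now $\chi$ is random and unknown. Let $K=K_{1-\eta}$ and $\Theta=(\chi,Z_K)$. Let $Y^K$ consist of the entries $Y_e$ with $e\subset K$. Obtain $Y'$ from $Y^K$ by erasing each entry independently with probability $\eta$.

Apply (a) to $Y'$, whose sampling rates are $(1-\eta)\pi_e\one_{\{e\subset K\}}$. By the definition of $K$, the minimum is attained at $A=K$. So
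\[
I(\Theta;Y')\ge I(Z;Y'\mid\chi)\ge h|K|-o(T).
\]
On the other hand, $I(\Theta;Y^K)\le H(\Theta)=h|K|+r^2\log2$. As $r^2=o(T)$, we conclude that $I(\Theta;Y^K\mid Y')=o(T)$.

Let $Y^K_{-e}$ be $Y^K$ without the entry $e$, and put $m_e=\E[X_e\mid Y^K_{-e}]$. Given $\Theta$, the variables $(Y_e,Y'_e)$ are independent over $e$. Since conditioning reduces entropy, the chain rule gives
\[
I(\Theta;Y^K\mid Y')\ge\sum_{e\subset K}I(\Theta;Y_e\mid Y'_e,Y^K_{-e})=\sum_{e\subset K}\eta\pi_e\,\E\big[C-\psi(\theta m_e)\big].
\]
Here $\eta\pi_e$ is the probability that $e$ is observed in $Y^K$ but not in $Y'$. By \eqref{eq:psi}, it follows that $\sum_{e\subset K}c_e(1-\E m_e^2)=o(T)$. The predictor ${\rm sign}(m_e)$ errs with probability $(1-\E|m_e|)/2\le(1-\E m_e^2)/2$. This proves (c).

\subsection{Proof of Corollary \ref{cor:1}}
Part (a) follows from Theorem \ref{thm:1}, by tossing a coin for the pairs outside $K=K_{1-\eta}$.

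For (b), consider a user $u\in K\setminus\Gamma$. Removing $u$ from $K$ does not improve the objective, so $\sum_{j\in K}c_{uj}\ge h$. Give the items of $K$ weights proportional to $c_{uj}$, with total weight one. Each weight is at most $\omega/h$.

By \eqref{eq:kappa} and Chebyshev's inequality, the items with $X_{uj}=1$ have weight $1/2+o(1)$ with probability $1-o(1)$. The items rated by $u$ have expected weight at most $\omega/C=o(1)$. Let $f_u$ be the weight of the mispredicted items. Theorem \ref{thm:1}(c) gives $\sum_u\E f_u=o(N)$.

Recommend an unrated item with $\hat X_{uj}=1$, chosen in proportion to its weight. The eligible items have weight at least $1/4$, except with probability $o(1)+O(\E f_u)$. The bad ones among them have weight at most $f_u$. So $P_{\rm rec}(u)\le o(1)+O(\E f_u)$, and we sum over $u$.

\section{Proof of Theorem \ref{thm:2}}
\label{sec:p2}

\subsection{Analysis of Step 1}
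Assume \eqref{eq:kappa}. By the Chernoff bound, with probability $1-N^{-\Omega(1)}$ every type occurs at least $\frac12\log^2N$ times on each side of the seed.

Condition on $\chi$ and on the types of two seed users $u\ne u'$. The products $Y_{uj}Y_{u'j}$ over the seed items are then i.i.d.\ signs. Their mean is $\theta^2$ if the two types agree, and is at most $\kappa$ otherwise. So each comparison in Step 1 fails with probability $e^{-\Omega(M)}$. Each true block contains at least $\frac14\log^4N$ ratings, so its majority is wrong with probability $e^{-\Omega(\log^4N)}$. A union bound proves the claim about Step 1.

\subsection{Analysis of Step 2}
Let $\zeta>0$ be the small constant in Lemma \ref{lem:step} below, and put $L=\log^2N$. By \eqref{eq:order}, we have $\sum_{w\prec v}\pi_{vw}^2\le d_v^2/L$. Hoeffding's inequality over $Z$ and a union bound show that, with probability $1-N^{-\Omega(1)}$,
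\begin{equation}
\label{eq:good}
\sum_{w\prec v}\pi_{vw}\,\chi(a,Z_w)\chi(a',Z_w)\le\zeta d_v\qquad\text{for all listed $v$ and all }a\ne a'.
\end{equation}
Condition on a realization of $\chi$, $Z$ and the seed ratings for which \eqref{eq:good} holds and Step 1 succeeds. Step 2 reads each remaining entry at most once, when it processes the later of the two endpoints. The entries used for $v$ are therefore independent of the past.

Call $v$ \emph{well supplied} if $\sum_{w\prec v}\pi_{vw}\one_{\{\hat Z_w\ne Z_w\}}\le\zeta d_v$.

\begin{lemma}[One step]
\label{lem:step}
If $\zeta=\zeta(p,\eta)$ is small enough, then given any past in which $v$ is well supplied, $\hat Z_v\ne Z_v$ with probability at most $\xi_N=N^{-\Omega(1)}$.
\end{lemma}
The proof is in Appendix \ref{app:step}.

Let $J_w$ indicate that the listed vertex $w$ is well supplied but gets a wrong type, and put $J_w=0$ on the seed. Given the past, $J_w=1$ with probability at most $\xi_N$. For a fixed $v$, the numbers $L\pi_{vw}/d_v$ with $w\prec v$ lie in $[0,1]$ and sum to $L$. Successive conditioning gives
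\[
\E\exp\Big(\frac L{d_v}\sum_{w\prec v}\pi_{vw}J_w\Big)\le e^{2\xi_NL}.
\]
So, except with probability $Ne^{-(\zeta-2\xi_N)L}$, we have $\sum_{w\prec v}\pi_{vw}J_w\le\zeta d_v$ for all listed $v$. On this event, induction along the list shows that every vertex is well supplied. Lemma \ref{lem:step} then completes the proof.

\section{Proof of Theorem \ref{thm:3}}
\label{sec:p3}

\subsection{The Prediction BER}
Let $\Gamma$ consist of the first $n/\log n$ users and the first $n/\log n$ items. For $e\not\subset\Gamma$ we have $\pi_e=O(n^{\max(s,t)-1}\log^2n)$, so the sampling is diffuse.

Since $\pi_{uj}$ is non-increasing in $u$ and in $j$, we may take $K_\lambda$ to consist of an initial segment of users and an initial segment of items. If $A$ consists of the first $xn$ users and the first $yn$ items, then
\[
c(A)/(nh)\to\gamma x^{1-s}y^{1-t}
\]
uniformly in $(x,y)$. This holds because $x^{-s}y^{-t}$ is integrable and the level of truncation in \eqref{eq:power}, after scaling, tends to infinity.

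Every limit point of the proportions of $K_\lambda$ therefore maximizes $\lambda\gamma x^{1-s}y^{1-t}-x-y$. As $\lambda\to1$, these maximizers converge to $(x_*,y_*)$ by uniqueness. Corollary \ref{cor:1}(a), with $\eta\downarrow0$, proves part (a).

\subsection{\SW\ Attains the Limits}
Assume the hypotheses of (b). They imply $\rho<1/2$, so part (a) applies. Put
\[
\alpha(x,y)=\gamma(1-s)x^{-s}y^{1-t},\qquad\beta(x,y)=\gamma(1-t)y^{-t}x^{1-s}.
\]
For $x$ and $y$ bounded away from zero, the user $u=xn$ satisfies
\begin{equation}
\label{eq:mass}
C\sum_{j\le yn}\pi_{uj}=(1+o(1))\,h\,\alpha(x,y).
\end{equation}
The same holds for items, with $\beta$ in place of $\alpha$. Both functions are homogeneous of degree $1-s-t<0$. Since $\nabla G=(\alpha-1,\beta-1)$, we have
\begin{equation}
\label{eq:kkt}
\alpha(x_*,y_*)\ge1\ \text{ with equality if }x_*<1,\qquad\beta(x_*,y_*)\ge1\ \text{ with equality if }y_*<1 .
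\end{equation}

The bound on $\rho$ gives $n^{s+t-1}M^{-(s+t)}\to\infty$, so $\pi_e=1$ on the seed. Fix $\xi\in(0,1/2)$. We check \eqref{eq:order} for a listed user $u$ with time $\tau\le1-\xi$. Items are symmetric.

Every item $j<J:=\tau y_*n$ precedes $u$, and $J=\Omega(M)$. Let $\tau_1>0$ be a small constant. If $\tau\ge\tau_1$, then \eqref{eq:mass} and \eqref{eq:kkt} give
\[
Cd_u\ge(1-o(1))(1-\xi)^{1-s-t}h .
\]
If $\tau<\tau_1$, we bound each term of $d_u$ from below by the value of \eqref{eq:power} at $j=J$. This gives
\[
Cd_u\ge(1-o(1))\min\{CJ,\ (1-t)\tau^{1-s-t}h\}\ge2h .
\]
Finally, $\pi_{uj}\ge\pi_{u1}j^{-t}$, and hence $d_u\ge M^{1-t}\max_j\pi_{uj}$. So Theorem \ref{thm:2} applies to the part of the list with time at most $1-\xi$. Later vertices do not affect this part.

For prediction, the pairs with both times at most $1-\xi$ have BER $o(1)$. They carry a fraction $(1-\xi)^{2-s-t}x_*^{1-s}y_*^{1-t}+o(1)$ of $\sum_e\pi_e$. The other pairs with two typed endpoints carry a fraction $O(\xi)$, and all remaining pairs have BER $1/2$. Letting $\xi\downarrow0$ gives the limit in (a).

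For recommendation, consider a user with $\tau(u)\ge\xi$. With probability $1-O(h(M/n)^{1-t})$, this user has rated no seed item. With probability $1-o(1)$, the seed contains every type and each row of $\chi$ contains a $+1$. So $P_{\rm rec}(u)=o(1)$ if $\xi\le\tau(u)\le1-\xi$.

Now let $\tau(u)>1$. Steps 1 and 2 do not use the row of $u$. Among the items with time at most $1/2$, user $u$ rates $\Theta(h)$ in expectation. So with probability $1-o(1)$, the user likes one of them, and all the rated ones have correct types.

Condition on $\chi$, on $Z_u$ and on the set of items rated by $u$. The variables $(X_{uj},Y_{uj})$ over these items are i.i.d., and $\Pr[X_{uj}=1]=1/2+o(1)$ by \eqref{eq:kappa}. The earliest liked item therefore has true rating $-1$ with probability $p+o(1)$. The recommended item has the same type, and hence the same true rating. Letting $\xi\downarrow0$ gives $P_{\rm rec}\to p(1-x_*)$.

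\subsection{No Filter Does Better}
A recommender may choose the most promising of $n$ items. So the average bound in Theorem \ref{thm:1}(b) is not enough, and we need a bound that holds for all items at once. Let $\mathcal G$ be the graph of rated pairs. It is independent of $(\chi,Z)$.

\begin{lemma}[Lightly observed trees]
\label{lem:tree}
Fix $\eta\in(0,1)$ and $m_0$, and condition on $\mathcal G$. Let $\mathcal T$ be a set of at most $\log^{m_0}n$ vertices that induces a tree of depth at most $m_0$, rooted at a user $u$. Suppose that each member of $\mathcal T$ has at most $(1-\eta)h/C$ neighbors outside $\mathcal T$. Suppose also that no outside vertex has two neighbors in $\mathcal T$. Then
\[
B_{\mathcal T}:=\Big(\max_b\E\big[\chi(Z_u,b)\mid Y,\chi,Z_{V\setminus\mathcal T}\big]-\theta\Big)_+
\]
has expectation $n^{-\Omega(1)}$, uniformly over such $\mathcal G$ and $\mathcal T$.
\end{lemma}
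The proof is in Appendix \ref{app:tree}.

Fix $\tau_0>1$ and a user $u$ with $\tau(u)\ge\tau_0$. Choose $\sigma,\eta>0$ with $(1+\sigma)\tau_0^{1-s-t}\le1-3\eta$. Grow a set $\mathcal T$ from $u$ as follows. The children of $v$ are its neighbors in $\mathcal G$ with time greater than $(1+\sigma)\tau(v)$. All times are at most $\max\{1/x_*,1/y_*\}$, so the depth is bounded by a constant.

Every vertex $v$ reached has time at least $\tau_0>1$, so the equality case of \eqref{eq:kkt} applies to its side. By \eqref{eq:mass}, the expected number of its neighbors with time at most $(1+\sigma)\tau(v)$ is at most $(1-3\eta+o(1))h/C$. Its expected total degree is $O(h)$, and $\pi_{vw}\le n^{-\Omega(1)}$ for all $w$.

Expose the neighborhoods one at a time. By the Chernoff bound and a union bound, the following hold with probability $1-n^{-\Omega(1)}$:
\begin{itemize}
\item all these degrees are $O(h)$, so only polylogarithmically many vertices are seen;
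\item no newly exposed edge leads to a vertex seen earlier;
\item each member of $\mathcal T$ has at most $(1-2\eta)h/C$ neighbors outside $\mathcal T$.
\end{itemize}
This event and the set $\mathcal T$ are determined by $Y$. On this event, Lemma \ref{lem:tree} applies to $\mathcal T$. For each item $j\in\mathcal T$, it also applies to the tree $\mathcal T_j$ obtained by deleting $j$ and its descendants. Indeed, the deletion only gives the parent of $j$ one more outside neighbor.

Every item lies outside $\mathcal T$ or outside its own $\mathcal T_j$. The tower property therefore gives
\[
\max_j\E[X_{uj}\mid Y]\le\theta+\E[B_{\mathcal T}\mid Y]+\sum_{\text{items }j\in\mathcal T}\E[B_{\mathcal T_j}\mid Y].
\]
The sum has polylogarithmically many terms. Taking expectations, we get $\E\max_j\E[X_{uj}\mid Y]\le\theta+o(1)$. Hence every filter has
\[
P_{\rm rec}(u)\ge\frac{1-\theta}2-o(1)=p-o(1).
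\]
Letting $\tau_0\downarrow1$ gives $\liminf P^*_{\rm rec}\ge p(1-x_*)$. This completes the proof of Theorem \ref{thm:3}.

\section{Conclusion}
\label{sec:con}
For diffuse sampling of a block constant rating matrix, a minimum cut determines which ratings can be learned. Under power laws with $s+t>1$, and in the stated range of $r$, the core can be reached one vertex at a time. A simple neighborhood method is then optimal with logarithmically many ratings per user. In this range, the computational gap suspected under uniform sampling is absent.

Three questions remain open here. The first is whether Theorem \ref{thm:1} holds for every deterministic set of observed entries when $p$ is fixed and $\chi$ is random. The second is what replaces part (c) when $r^2$ is not $o(T)$, so that the table itself is costly to learn. The third is whether $s+t=1$ is the exact boundary for all efficient algorithms.

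\appendix

\subsection{Proof of Lemma \ref{lem:stable}}
\label{app:stable}
The set $S^+$ is a function of $(Z,Y,S)$, so it is a competitor in \eqref{eq:S}. Given $W$, the set $S^+$ takes at most $2^N$ values, and each of its members has at most $h$ possible types. By \eqref{eq:pin} and $\log(2h)\le\delta h$,
\[
H(U_{S^+}\mid Y)\le H(U_S\mid Y)+h|R|+N\log(2h)\le H(U_S\mid Y)+3\delta Nh .
\]
The maximality of $S$ gives $\varepsilon h\,\E|S^+\setminus S|\le3\delta Nh$, and $\delta=\varepsilon^2$.

\subsection{Proof of Lemma \ref{lem:blind}}
\label{app:blind}
Let $\mu_v^-(a)=\mu_v(a)\one_{\{\mu_v(a)<1/h\}}$ and $f_v(b)=\sum_a\mu_v^-(a)\chi(a,b)$. For $e=(u,j)$, put $I_e=I(Z_u;Z_j\mid W)$.

Given $W$, the variable $X_e\bar X_e\one_{\{e\not\subset S^+\}}$ is a function of $(Z_u,Z_j)$ bounded by one. Replace the conditional law of $(Z_u,Z_j)$ by $\mu_u\otimes\mu_j$. By Pinsker's and Jensen's inequalities, this changes the expectation by at most $\sqrt{2I_e}$. Split the event $e\not\subset S^+$ into $\{u\notin S^+\}$ and $\{u\in S^+,\,j\notin S^+\}$. Under the product law, the two parts contribute at most $\sum_b\mu_j(b)|f_u(b)|$ and $\sum_a\mu_u(a)|f_j(a)|$ in absolute value. Since $f_u$ and $f_j$ are functions of $W$, we obtain
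\begin{equation}
\label{eq:three}
\big|\E[X_e\bar X_e\one_{\{e\not\subset S^+\}}]\big|\le\sqrt{2I_e}+\E|f_u(Z_j)|+\E|f_j(Z_u)| .
\end{equation}

If $e\subset\Gamma$, then $I_e=0$. Otherwise $c_e\le\omega$. So \eqref{eq:pin} gives $\sum_ec_eI_e\le\omega Nh/\delta=\delta Nh$. By the Cauchy--Schwarz inequality,
\[
\sum_ec_e\sqrt{2I_e}\le\sqrt{2\delta\,c(V)Nh}\le\varepsilon T .
\]

For the other two terms, note that $f_v=0$ if $v\in\Gamma$. For $v\notin\Gamma$, put
\[
c_v=\sum_wc_{vw},\qquad Q_v(a,a')=\sum_wc_{vw}\,\chi(a,Z_w)\chi(a',Z_w).
\]
We have $Q_v(a,a)=c_v$ and $\sum_a\mu_v^-(a)^2\le1/h$. So, for every realization,
\[
\sum_wc_{vw}f_v(Z_w)^2=\sum_{a,a'}\mu_v^-(a)\mu_v^-(a')Q_v(a,a')\le\frac{c_v}h+\max_{a\ne a'}Q_v(a,a')_+ .
\]
The right side depends only on the i.i.d.\ types $Z_w$. For $a\ne a'$, the mean of $Q_v(a,a')$ is at most $\kappa c_v$. After centering, it is sub-Gaussian with variance proxy $\sum_wc_{vw}^2\le\omega c_v$. There are fewer than $r^2$ choices of $(a,a')$, so the expected maximum is at most $\kappa c_v+2\sqrt{\omega c_vh}$. Using $\sum_vc_v\le2c(V)$, we get
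\[
\sum_{v,w}c_{vw}\,\E f_v(Z_w)^2\le4\omega c(V)+2\sqrt{2\omega\,c(V)Nh}\le6\delta T .
\]
By the Cauchy--Schwarz inequality, $\sum_{v,w}c_{vw}\E|f_v(Z_w)|\le\sqrt{12\delta\,c(V)T}\le4\varepsilon T$. Multiplying \eqref{eq:three} by $c_e$ and summing proves the lemma.

\subsection{Proof of Lemma \ref{lem:seq}}
\label{app:seq}
The difficulty is that $S$ may depend on the noise in $Y$. We show that this dependence costs only a multiple of $H(S)\le N\log2$.

Order the pairs arbitrarily. Let $q_e$ be the law of $Y_e$ given $(U_S,Y_{<e})$, and let $m_e=\E[X_e\mid U_S,Y_{<e}]$. By the chain rule, the quantity to be bounded is $\sum_e\E D(q_e\|\nu_e)$.

Let $q'_e$ be the law of $Y_e$ given $(Z,S,Y_{<e})$. The conditional expectations of $q'_e$ and $\nu_e^{X_e}$ given $(U_S,Y_{<e})$ are $q_e$ and $\nu_e^{m_e}$. Joint convexity of relative entropy and the chain rule give
\begin{equation}
\label{eq:dep}
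\sum_e\E D(q_e\|\nu_e^{m_e})\le\sum_e\E D(q'_e\|\nu_e^{X_e})=I(Y;S\mid Z)\le N\log2 .
\end{equation}

For laws $q\ll\tilde q\ll\nu_e$, the Donsker--Varadhan inequality applied to $\delta\log(\tilde q/\nu_e)$ gives
\[
D(q\|\nu_e)=D(q\|\tilde q)+\E_q\log\frac{\tilde q}{\nu_e}\le\Big(1+\frac1\delta\Big)D(q\|\tilde q)+\frac1\delta\log\E_{\nu_e}\Big(\frac{\tilde q}{\nu_e}\Big)^{1+\delta}.
\]
For $0<\delta\le1$ and $i\ge1$, we have $0\le\binom{1+\delta}{2i}\le\frac{\delta(1+\delta)}{2i(2i-1)}$. With $\tilde q=\nu_e^m$, it follows from \eqref{eq:psi} that
\[
\E_{\nu_e}\Big(\frac{\tilde q}{\nu_e}\Big)^{1+\delta}=1+\pi_e\sum_{i\ge1}\binom{1+\delta}{2i}(\theta m)^{2i}\le1+\delta(1+\delta)c_em^2 .
\]
Hence
\[
D(q_e\|\nu_e)\le(1+1/\delta)D(q_e\|\nu_e^{m_e})+(1+\delta)c_em_e^2 .
\]
Since $(U_S,Y_{<e})$ is a function of $W$, we have $\E m_e^2\le\E\bar X_e^2$. Summing over $e$ and using \eqref{eq:dep} proves the lemma.

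\subsection{Proof of Lemma \ref{lem:step}}
\label{app:step}
For $\theta'\in(0,\theta)$, put $B=-\log(1-\theta')$ and $C'=(1-p)\log(1+\theta')+p\log(1-\theta')$. Then $C'\to C$ as $\theta'\uparrow\theta$. Choose $\theta'$, and then $\zeta$, so that $b_0:=(1-\zeta)C'-B\zeta-\zeta$ satisfies
\[
b_0-3\zeta\ge C\,\frac{1+\eta/2}{1+\eta}.
\]
Define
\[
\Lambda(a)=\sum_{w\prec v}\log\big(1+\theta'Y_{vw}\,\chi(a,\hat Z_w)\big).
\]
For given data, $\Lambda(a)$ is an increasing affine function of the score in Step 2. So it suffices to show that $\Lambda(Z_v)>b_0d_v>\Lambda(a)$ for all $a\ne Z_v$, with the required probability.

The terms of $\Lambda(Z_v)$ are independent and bounded by $B$, and their total variance is at most $B^2d_v$. Since $v$ is well supplied, their total mean is at least $(b_0+\zeta)d_v$. Bernstein's inequality gives
\[
\Pr[\Lambda(Z_v)\le b_0d_v]\le e^{-\Omega(d_v)}=N^{-\Omega(1)} .
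\]
For $a\ne Z_v$, inequality \eqref{eq:good} and the fact that $v$ is well supplied give
\[
\E e^{\Lambda(a)}=\prod_{w\prec v}\big(1+\pi_{vw}\theta\theta'\chi(Z_v,Z_w)\chi(a,\hat Z_w)\big)\le e^{3\zeta d_v}.
\]
By Markov's inequality and \eqref{eq:order}, some wrong type reaches $b_0d_v$ with probability at most $re^{-(b_0-3\zeta)d_v}\le r^{-\eta/2}$.

\subsection{Proof of Lemma \ref{lem:tree}}
\label{app:tree}
In this proof, $\xi$ denotes a quantity of size $n^{-\Omega(1)}$, which may change from line to line.

\emph{A property of the table.} Take $\ell\le(1-\eta)h/C$ distinct columns $b_1,\dots,b_\ell$ and signs $y_1,\dots,y_\ell$. Put
\[
L(a)=\prod_i\big(1+\theta y_i\chi(a,b_i)\big),\qquad\tilde L(a)=L(a)\one_{\{L(a)\le r^{1-\eta/2}\}} .
\]
We claim that, with probability $1-\xi$ over $\chi$, for all such choices and all columns $b$,
\begin{equation}
\label{eq:table}
\frac1r\sum_a\tilde L(a)=1+O(\xi),\qquad
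\frac1r\sum_a\tilde L(a)\chi(a,b)=\theta\sum_iy_i\one_{\{b=b_i\}}+O(\xi).
\end{equation}

With $L$ in place of $\tilde L$, the expectations of the left sides equal the main terms on the right. Under the law tilted by $L(a)$, the variable $\log L(a)$ is a sum of $\ell$ i.i.d.\ bounded terms of mean $C$. Hoeffding's inequality therefore gives $\E[L(a)-\tilde L(a)]\le\xi$.

The summands in \eqref{eq:table} are independent over $a$. Their absolute values and variances are at most $r^{1-\eta/2}$. By Bernstein's inequality, a deviation of $r^{-\eta/8}$ has probability $\exp(-\Omega(r^{\eta/4}))$. There are only $\exp(O(\log^2n))$ choices, so the claim follows. The same holds for the transpose of $\chi$.

\emph{The posterior.} With probability $1-\xi$, the outside neighbors of $\mathcal T$ all have distinct types. Assume this and \eqref{eq:table}. For $v\in\mathcal T$, let $L_v$ and $\tilde L_v$ be the functions above, formed from the types and ratings of the outside neighbors of $v$.

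Let $\mathcal E$ be the event that $L_v(Z_v)\le r^{1-\eta/2}$ for all $v\in\mathcal T$. The same Hoeffding bound gives $\Pr[\mathcal E^c]\le\xi$. Conditioning on $\mathcal E$ thus changes the conditional expectations in $B_{\mathcal T}$, uniformly in $b$, by an amount of mean at most $2\xi$. Given $(Y,\chi,Z_{V\setminus\mathcal T})$ and $\mathcal E$, the law of $Z_{\mathcal T}$ is proportional to
\[
\prod_{v\in\mathcal T}\tilde L_v(z_v)\prod_{\text{tree edges }vw}\big(1+\theta Y_{vw}\chi(z_v,z_w)\big).
\]
Summing out the types from the leaves upward gives probability vectors $\phi_v$ with
\[
\phi_v(a)\propto\tilde L_v(a)\prod_{w\text{ child of }v}\mathsf m_w(a),\qquad
\mathsf m_w(a)=1+\theta Y_{vw}\sum_z\phi_w(z)\chi(a,z).
\]
At the root, $\phi_u$ is the conditional law of $Z_u$.

\emph{Induction.} We show that $\|\phi_v-\tilde L_v/r\|_1\le\xi$ for all $v\in\mathcal T$. For a leaf, this follows from \eqref{eq:table}.

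Suppose that it holds for the children of $v$. By \eqref{eq:table}, $\mathsf m_w(a)=1+O(\xi)$ unless $a$ is the type of an outside neighbor of $w$. Call such a value $a$ exceptional for $w$. In all cases, $0\le\mathsf m_w\le2$.

Since the outside types are distinct, each $a$ is exceptional for at most one child. There are only polylogarithmically many children. So $\prod_w\mathsf m_w(a)$ is at most $3$ at the exceptional values, and is $1+O(\xi)$ elsewhere. The exceptional values are polylogarithmic in number, and each has $\tilde L_v(a)/r\le r^{-\eta/2}$. Their total mass is therefore at most $\xi$. This proves the claim for $v$. Each level multiplies the error by a polylogarithmic factor, and the depth is bounded.

Applying \eqref{eq:table} at the root gives $\max_b\sum_a\phi_u(a)\chi(a,b)\le\theta+O(\xi)$. This proves the lemma.

\begin{thebibliography}{99}
\bibitem{ADD} S. T. Aditya, O. Dabeer, and B. K. Dey, ``A channel coding perspective of collaborative filtering,'' arXiv:0908.2494.
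\bibitem{BD} K. Barman and O. Dabeer, ``Analysis of a collaborative filter based on popularity amongst neighbors,'' arXiv:1006.1772.
\bibitem{Xu} J. Xu, R. Wu, K. Zhu, B. Hajek, R. Srikant, and L. Ying, ``Jointly clustering rows and columns of binary matrices: Algorithms and trade-offs,'' arXiv:1310.0512.
\bibitem{Gao} C. Gao, Y. Lu, Z. Ma, and H. H. Zhou, ``Optimal estimation and completion of matrices with biclustering structures,'' \emph{J. Mach. Learn. Res.}, vol.~17, 2016.
\bibitem{EGV} B. Even, C. Giraud, and N. Verzelen, ``Computational lower bounds in latent models: clustering, sparse-clustering, biclustering,'' arXiv:2506.13647.
\bibitem{Even} B. Even, ``Clustering Gaussian mixtures with missing data: Computational and statistical thresholds,'' arXiv:2612.03565.
\bibitem{MJD} R. Meka, P. Jain, and I. S. Dhillon, ``Matrix completion from power-law distributed samples,'' in \emph{Proc. NIPS}, 2009, pp.~1258--1266.
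\bibitem{ABBS} E. Abbe, A. S. Bandeira, A. Bracher, and A. Singer, ``Decoding binary node labels from censored edge measurements: Phase transition and efficient recovery,'' arXiv:1404.4749.
\bibitem{CSG} Y. Chen, C. Suh, and A. J. Goldsmith, ``Information recovery from pairwise measurements,'' arXiv:1504.01369.
\bibitem{Hajek} B. Hajek, ``Performance of global load balancing by local adjustment,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, 1990.
\bibitem{Du} H. Du, ``Optimal recovery of correlated Erd\H{o}s--R\'enyi graphs,'' arXiv:2502.12077.
\bibitem{LPRZ} D. Z. Lee, F. Pernice, A. Rajaraman, and I. Zadik, ``The fundamental limits of recovering planted subgraphs,'' arXiv:2503.15723.
\bibitem{Mon} A. Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, 2008.
\bibitem{RT} P. Raghavendra and N. Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. SODA}, 2012.
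\bibitem{MMU} C. M\'easson, A. Montanari, and R. Urbanke, ``Maxwell construction: The hidden bridge between iterative and maximum a posteriori decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{AF} H. Amini and N. Fountoulakis, ``Bootstrap percolation in power-law random graphs,'' \emph{J. Stat. Phys.}, vol.~155, pp.~72--92, 2014.
\bibitem{Luby} M. Luby, M. Mitzenmacher, M. A. Shokrollahi, and D. Spielman, ``Efficient erasure correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, 2001.
\bibitem{Gold} A. V. Goldberg, ``Finding a maximum density subgraph,'' Tech. Rep., University of California, Berkeley, 1984.
\bibitem{KRU} S. Kudekar, T. Richardson, and R. Urbanke, ``Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\end{thebibliography}

\end{document}
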